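\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mls}{\mathscr}
\newcommand{\M}{\mls M}
\newcommand{\Mb}{\overline{\mls M}}
\newcommand{\OO}{\mls O}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The Picard group of $\mls M_{1,1}$ via a pencil of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Fulton and Olsson on line bundles over the moduli stack of elliptic curves and its compactification, using descent along a finite flat cover by the projective line.
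\end{abstract}

\maketitle

\section{Introduction}

Let $\M=\M_{1,1}$ be the stack of elliptic curves over $\Z$, and let $\Mb$ be its compactification by nodal cubics. A subscript will denote base change. Mumford \cite{Mumford} showed that $\Pic(\M_k)\simeq\Z/(12)$ for a field $k$ of characteristic other than $2$ and $3$. Fulton and Olsson \cite{FO} determined $\Pic(\Mb_S)$ for all schemes $S$, and $\Pic(\M_S)$ when $S$ is reduced or $2$ is invertible on $S$. In this note we prove both of their theorems by a shorter argument, which treats all characteristics alike and requires no cohomology computations.

We use the classical description of these stacks, for which see \cite{Del} and \cite[III.1]{Silv}. Let $W=\Sp(\Z[a_1,a_2,a_3,a_4,a_6])$ be the space of equations
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\]
It is acted on by the group $G$ of substitutions
\[
x=u^2x'+r,\qquad y=u^3y'+su^2x'+t\qquad(u\text{ invertible}).
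\]
Let $H\subset G$ be the subgroup $u=1$. If $a_i,r,s,t$ are given degrees $i,2,1,3$, the action of $H$ is expressed by homogeneous polynomials. The usual invariants $c_4,c_6,\Delta$ of $H$ are homogeneous of degrees $4,6,12$, and $c_4^3-c_6^2=1728\Delta$. One has $\Mb=[W^\circ/G]$, where $W^\circ\subset W$ is the complement of $c_4=\Delta=0$, and $\M$ is the open substack where $\Delta$ is invertible.

A Weierstrass equation provides a basis $\pi=dx/(2y+a_1x+a_3)$ of the Hodge bundle $\lambda$, and a substitution preserves $\pi$ exactly when it lies in $H$. The invariants $c_4,c_6,\Delta$ define sections of $\lambda^4,\lambda^6,\lambda^{12}$, so $\lambda^{12}$ is trivial on $\M$. Write $p:\M_S\to\A^1_S$ for the map given by $j=c_4^3/\Delta$, and $q:\Mb_S\to S$ for the projection.

\begin{thm}\label{thm1}
Let $S$ be a scheme such that
\begin{enumerate}
\item[$(*)$] no nonzero nilpotent local section of $\OO_S$ is killed by $2$.
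\end{enumerate}
Then $(i,\mls N)\mapsto\lambda^i\otimes p^*\mls N$ defines an isomorphism
\begin{equation}\label{map1}
H^0(S,\Z/(12))\times\Pic(\A^1_S)\longrightarrow\Pic(\M_S).
\end{equation}
In particular this holds if $S$ is a $\Z[1/2]$-scheme, or if $S$ is reduced.
\end{thm}

\begin{rem}
Condition $(*)$ also holds whenever $S$ is flat over $\Z$. We show in \ref{sharp} that for affine $S$ it is necessary.
\end{rem}

\begin{thm}\label{thm2}
For every scheme $S$, the rule $(n,\mls N)\mapsto\lambda^n\otimes q^*\mls N$ defines an isomorphism
\[
H^0(S,\Z)\times\Pic(S)\longrightarrow\Pic(\Mb_S).
\]
\end{thm}

For connected $S$ the groups of locally constant functions appearing here are $\Z/(12)$ and $\Z$, and we recover \cite[1.1 and 1.3]{FO}.

\begin{pg}{\bf Method and earlier work.}
The proof in \cite{FO} begins with normal bases, using a theorem of Ischebeck on class groups. It reaches general bases through coarse moduli spaces, the algebraicity of the Picard stack, and calculations of the cohomology of $S_3$ and $\mathrm{SL}_2(\mathbb F_3)$ acting on power series rings in characteristics $3$ and $2$. Fringuelli and Viviani \cite{FV} extend \ref{thm2} to other stacks of stable curves by studying their Picard schemes, and Lopez \cite{Lopez} gives a general method for tame stacky curves over a field.

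Here \ref{thm2} comes first, and is proved directly over any base. Locally on $S$ there is a finite flat cover $\PP^1\to\Mb$ on which $\lambda$ becomes $\OO(1)$. For reasons of degree every function on $\PP^1\times_{\Mb}\PP^1$ is constant, so a line bundle on $\PP^1$ descends in at most one way. This is the main point, and we have not found it in the literature. Theorem \ref{thm1} then follows over artinian rings by extending line bundles across the cusp, and in general by the Artin--Rees lemma.

Several ingredients are borrowed. Our covers are the familiar families of levels $2$ and $3$, with their parameters replaced by powers. Such covers are standard in the theory of topological modular forms, and the proof of \ref{finite} follows the graded Nakayama argument of Mathew \cite[\S3]{Mathew}, who refers to Hopkins for the cover; see also \cite[\S3]{Meier}. Lemma \ref{gerbe} is classical (\cite[5.3]{Del}, \cite[3.2]{Shin}). Lemma \ref{functions} and the function $l$ of \ref{constant} appear in \cite[\S4]{FO}, and the action of $-1$ is used in \cite[\S2]{FO}. All of these statements are proved below.
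\end{pg}

\begin{pg}\label{facts}
Besides the description of $\Mb$ above, we use the following standard facts.
\begin{enumerate}
\item[(a)] $\M$ is a Deligne--Mumford stack, smooth of relative dimension $1$ over $\Z$ \cite[13.1.2]{Olsson}. Over an algebraically closed field $j$ classifies elliptic curves, and if $j\neq0,1728$ the automorphism group is $\{\pm1\}$, of order $2$ \cite[III.1.4, III.10.1]{Silv}.
\item[(b)] Locally on $S$, every line bundle on $\PP^1_S$ is isomorphic to some $\OO(n)$ (\cite[Ch.~0, \S5]{GIT} for noetherian $S$, and in general by passing to the limit).
\item[(c)] A finite surjective morphism of regular integral schemes is flat \cite[23.1]{Mats}.
\item[(d)] If $g:\mls X\to T$ is a morphism from a stack to a scheme with $g_*\OO_{\mls X}=\OO_T$, then $g^*$ is injective on Picard groups, and its image consists of the line bundles which are trivial locally on $T$. (The inverse is $g_*$, as one checks locally on $T$.)
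\end{enumerate}
\end{pg}

\section{A pencil of cubics}

\begin{pg}\label{pencil}
In this section we work over a ring $R$ in which $2$ or $3$ is invertible. Every scheme has a basis of affine open sets of this kind. If $2$ is invertible, consider the family
\begin{gather*}
y^2=x(x-\alpha^2)(x-\beta^2),\\
c_4=16(\alpha^4-\alpha^2\beta^2+\beta^4),\qquad\Delta=16\alpha^4\beta^4(\alpha^2-\beta^2)^2 .
\end{gather*}
Otherwise consider
\begin{gather*}
y^2+\alpha xy+\beta^3y=x^3,\\
c_4=\alpha(\alpha^3-24\beta^3),\qquad\Delta=\beta^9(\alpha^3-27\beta^3).
\end{gather*}
Only two properties of the family will matter, and both are visible from the formulas: each $a_i$ is a form of degree $i$ in $\alpha,\beta$, and $c_4$ and $\Delta$ vanish simultaneously only where $\alpha=\beta=0$.

Let $\phi:\A^2\to W$ be the map defined by the family. Rescaling $(\alpha,\beta)$ changes the equation by a substitution with $r=s=t=0$. The family therefore defines a morphism
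\[
f:\PP^1_R\to\Mb_R\qquad\text{with}\qquad f^*\lambda\simeq\OO(1).
\]
Let $\Phi:\A^2\times H\to W$ send $(z,\nu)$ to the equation obtained from $\phi(z)$ by the substitution $\nu$. It is given by five homogeneous polynomials of positive degree in the five variables $\alpha,\beta,r,s,t$.
\end{pg}

\begin{lem}\label{finite}
The morphism $\Phi$ is finite, flat and surjective.
\end{lem}
\begin{proof}
We may take $R=\Z[1/2]$ or $\Z[1/3]$. Suppose that a geometric point $(z,\nu)$ maps to the origin, that is, to the equation $y^2=x^3$. Then $c_4$ and $\Delta$ vanish at $z$, so $z=0$ and $\nu$ is an automorphism of $y^2=x^3$. It fixes the cusp, so $r=t=0$, and then $(y+sx)^2=y^2$ gives $s=0$.

Hence the five variables are nilpotent modulo the ideal generated by the $\Phi^*a_i$, and the quotient by this ideal is spanned over $R$ by finitely many monomials. By induction on the degree, these monomials generate $R[\alpha,\beta,r,s,t]$ as a module over $R[a_1,\dots,a_6]$. So $\Phi$ is finite. Its source and target are regular integral schemes of the same dimension, so it is surjective, and flat by \ref{facts}(c).
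\end{proof}

\begin{prop}\label{key}
The morphism $f$ is finite, flat and surjective, and the scheme $Z=\PP^1_R\times_{\Mb_R}\PP^1_R$ satisfies $\Gamma(Z,\OO_Z)=R$.
\end{prop}
\begin{proof}
A $T$-valued point of $W^\circ\times_{\Mb}\PP^1$ consists of an equation $w\in W^\circ(T)$, a point of $\PP^1(T)$, and an isomorphism between the two curves they define. As $f^*\lambda\simeq\OO(1)$, the point of $\PP^1(T)$ has exactly one lifting $z\in(\A^2-\{0\})(T)$ for which this isomorphism preserves $\pi$, that is, lies in $H(T)$. Thus
\begin{equation}\label{square}
W^\circ\times_{\Mb}\PP^1=(\A^2-\{0\})\times H=\Phi^{-1}(W^\circ),
\end{equation}
and the projection to $W^\circ$ is $\Phi$. The first assertion now follows from \ref{finite}.

Let $\Sp(B)$ be the fiber product of $\phi$ and $\Phi$. Explicitly, $B$ is the quotient of $R[\alpha,\beta,\alpha',\beta',r,s,t]$ by the five homogeneous equations
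\[
\phi(\alpha,\beta)=\Phi(\alpha',\beta',r,s,t).
\]
All the variables and equations have positive degree, so $B$ is graded with $B_0=R$. By \ref{finite} it is flat over $R[\alpha,\beta]$.

Let $\widetilde Z\to Z$ be the pullback of the $\mathbb G_m$-torsor $\A^2-\{0\}\to\PP^1$ along the first projection. By \eqref{square}, $\widetilde Z$ is the complement of $\alpha=\beta=0$ in $\Sp(B)$. The action of $\mathbb G_m$ is the one given by the grading: it rescales both $(\alpha,\beta)$ and $(\alpha',\beta')$, and it conjugates $H$, which scales $r,s,t$ with weights $2,1,3$. Flat base change gives
\[
\Gamma(\widetilde Z,\OO)=\Gamma(\A^2_R-\{0\},\OO)\otimes_{R[\alpha,\beta]}B=B.
\]
Taking $\mathbb G_m$-invariants, we get $\Gamma(Z,\OO)=B_0=R$.
\end{proof}

\begin{cor}\label{inj}
The map $f^*:\Pic(\Mb_R)\to\Pic(\PP^1_R)$ is injective.
\end{cor}
\begin{proof}
Suppose that $f^*\mls L$ has a basis $e$. The two pullbacks of $e$ to $Z$ are bases of the same line bundle, so by \ref{key} they differ by a constant $\theta\in R^*$. They agree on the diagonal $\PP^1_R\to Z$, so $\theta=1$. By faithfully flat descent, $e$ comes from a basis of $\mls L$.
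\end{proof}

\section{Proof of \ref{thm2}}

For $R$ as in \ref{pencil}, the ring $\Gamma(\Mb_R,\OO)$ injects into $\Gamma(\PP^1_R,\OO)=R$. Hence $q_*\OO=\OO_S$ for every $S$.

Let $\mls L$ be a line bundle on $\Mb_S$. By \ref{facts}(b), every point of $S$ has a neighborhood over which $f$ is defined and $f^*\mls L\simeq\OO(n)\simeq f^*\lambda^n$ for some $n$. Over this neighborhood $\mls L\simeq\lambda^n$, by \ref{inj}. Over a field $\lambda$ has infinite order, because $\OO(1)$ does. So there is a unique locally constant function $n$ on $S$ for which $\mls L\otimes\lambda^{-n}$ is trivial locally on $S$. By \ref{facts}(d), this line bundle is the pullback of a unique element of $\Pic(S)$. \qed

\section{The map to the $j$-line}

\begin{pg}
Put $h=j(j-1728)$, $V=\Sp(\Z[j,1/h])$, and $\mls V=p^{-1}(V)\subset\M$. The elliptic curve
\begin{equation}\label{EV}
E_V:\quad y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}
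\end{equation}
over $V$ has $c_4=j/(j-1728)$ and $\Delta=j^2/(j-1728)^3$. It therefore defines a section $\sigma:V\to\mls V$ of $p$.
\end{pg}

\begin{lem}\label{gerbe}
The section $\sigma$ identifies $\mls V$ with $V\times B(\Z/(2))$, the generator of $\Z/(2)$ acting on $E_V$ by $-1$.
\end{lem}
\begin{proof}
Both $V$ and $\mls V$ are smooth of relative dimension $1$ over $\Z$. Since $p\sigma=\mathrm{id}$, the map of line bundles $\sigma^*\Omega^1_{\mls V}\to\Omega^1_V$ is surjective, so $\sigma$ is \'etale. By \ref{facts}(a), $\sigma$ is surjective, and the \'etale $V$-scheme $V\times_{\mls V}V=\underline{\mathrm{Aut}}(E_V)$ is the disjoint union of its two sections $\pm1$.
\end{proof}

\begin{pg}\label{complex}
Let $R$ be as in \ref{pencil}, and set $Y=f^{-1}(\M_R)$. The map $(c_4^3:\Delta):\PP^1_R\to\PP^1_R$ is given by two forms of degree $12$ without common zero, so it is finite locally free of rank $12$. The same is then true of its restriction $pf:Y\to\A^1_R$. In particular $Y$ and $Y\times_{\M_R}Y$ are affine, and finite over $\A^1_R$.

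For a line bundle $\mls L$ on $\M_R$, descent along $Y\to\M_R$ identifies $\Gamma(\M_R,\mls L)$ with the kernel of a map of finitely generated $R[j]$-modules
\[
d:C^0=\Gamma(Y,\mls L)\longrightarrow C^1=\Gamma(Y\times_{\M_R}Y,\mls L).
\]
The formation of $d$ commutes with any base change $R\to R'$, and with localization on $\A^1_R$.
\end{pg}

\begin{lem}\label{functions}
For every scheme $S$ we have $p_*\OO_{\M_S}=\OO_{\A^1_S}$.
\end{lem}
\begin{proof}
We may assume that $S=\Sp(R)$ with $R$ as in \ref{pencil}. There are inclusions
\[
R[j]\subset\Gamma(\M_R,\OO)\subset\Gamma(Y,\OO).
\]
By \ref{gerbe}, the first becomes an equality when $h$ is inverted. But $\Gamma(Y,\OO)/R[j]$ is a locally free $R[j]$-module and $h$ is monic, so this module has no $h$-torsion. Therefore $\Gamma(\M_R,\OO)=R[j]$.
\end{proof}

\begin{pg}\label{sign}
The automorphism $-1$ of an elliptic curve commutes with all isomorphisms and with base change. It therefore acts on any line bundle $\mls L$ on $\M_R$ as multiplication by an element
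\[
\epsilon(\mls L)\in\Gamma(\M_R,\OO)=R[j],\qquad\epsilon(\mls L)^2=1 .
\]
This element is multiplicative in $\mls L$ and compatible with base change, and $\epsilon(\lambda)=-1$. If $\epsilon(\mls L)=1$, then by \ref{gerbe} the restriction of $\mls L$ to $\mls V_R$ is pulled back from $V_R$.
\end{pg}

\section{The case of an artinian ring or a discrete valuation ring}

\begin{prop}\label{local}
Let $R$ be an artinian local ring or a discrete valuation ring, and let $\mls L$ be a line bundle on $\M_R$ with $\epsilon(\mls L)=\pm1$. Then $\mls L$ is a power of $\lambda$.
\end{prop}
\begin{proof}
Tensoring with $\lambda$ if necessary, we may assume that $\epsilon(\mls L)=1$. Modulo nilpotents, $R[j,1/h]$ is a unique factorization domain, so $\Pic(V_R)=0$. By \ref{sign}, $\mls L$ is trivial on $\mls V_R$.

Let $\mls V'\subset\Mb_R$ be the open substack where $c_4c_6$ is invertible. It contains the locus $\Delta=0$, on which $c_6^2=c_4^3$ is invertible. It meets $\M_R$ in $\mls V_R$, because $h=c_4^3c_6^2/\Delta^2$. We can thus glue $\mls L$ to the trivial line bundle on $\mls V'$, obtaining a line bundle on $\Mb_R$. By \ref{thm2} this is a power of $\lambda$.
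\end{proof}

When $R$ is a field or a discrete valuation ring, $R[j]$ is a domain and the hypothesis on $\epsilon(\mls L)$ is automatic.

\begin{cor}\label{field}
For a field $k$, the group $\Pic(\M_k)$ is cyclic of order $12$, generated by $\lambda$.
\end{cor}
\begin{proof}
It remains to see that if $\lambda^n$ has a basis $e$, then $12$ divides $n$. By \ref{functions}, $e^{12}=\gamma\Delta^n$ with $\gamma\in k[j]^*=k^*$. Evaluating on the curve \eqref{EV}, we find that $\gamma j^{2n}/(j-1728)^{3n}$ is a twelfth power in $k(j)$. This rational function has degree $-n$.
\end{proof}

\begin{pg}\label{constant}
Let $\mls L$ be a line bundle on $\M_S$. For a point $\xi\in S$, let $l(\xi)\in\Z/(12)$ be the unique class such that $\mls L\simeq\lambda^{l(\xi)}$ on $\M_{k(\xi)}$. By uniqueness, $l$ is compatible with base change.

If $S$ is noetherian, then $l$ is locally constant. Indeed, if $\xi\ne\eta$ is a specialization of $\eta$, there is a morphism to $S$ from the spectrum of a discrete valuation ring, with image $\{\eta,\xi\}$ \cite[7.1.7]{EGA}. Over this ring $\mls L$ is a power of $\lambda$ by \ref{local}, so $l(\xi)=l(\eta)$. Thus $l$ is constant on each of the finitely many irreducible components of $S$.
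\end{pg}

\section{Proof of \ref{thm1}}

\begin{prop}\label{descend}
Let $R$ be a noetherian ring in which $2$ or $3$ is invertible, and let $\mls L$ be a line bundle on $\M_R$ with $l=0$ and $\epsilon(\mls L)=1$. Then $\mls L$ is trivial locally on $\A^1_R$.
\end{prop}
\begin{proof}
It suffices to find, for each $\xi\in\Sp(R)$, a section $e\in\Gamma(\M_R,\mls L)$ which vanishes nowhere on $\M_{k(\xi)}$. For the zero locus of $e$ on $Y$ then has closed image in $\A^1_R$, disjoint from $\A^1_{k(\xi)}$, and $e$ trivializes $\mls L$ over the complement of this image.

Since $\Gamma(\M_R,\mls L)$ commutes with localization, we may assume that $R$ is local and that $\xi$ is its maximal ideal $\mathfrak m$. Let $d:C^0\to C^1$ be as in \ref{complex}. The Artin--Rees lemma \cite[8.5]{Mats}, for the noetherian ring $R[j]$, gives an integer $n\geq1$ with
\[
d(C^0)\cap\mathfrak m^nC^1\subset d(\mathfrak mC^0).
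\]
Over $R/\mathfrak m^n$ the bundle $\mls L$ is a power of $\lambda$ by \ref{local}, and hence is trivial because $l(\xi)=0$. Lift a basis of it to an element $v\in C^0$. Then $dv\in\mathfrak m^nC^1$, so $dv=dv'$ for some $v'\in\mathfrak mC^0$. Now $e=v-v'$ is a section of $\mls L$ over $\M_R$, and modulo $\mathfrak m$ it is a basis.
\end{proof}

\begin{pg}
We can now prove \ref{thm1}. If $\lambda^i\otimes p^*\mls N$ is trivial, then restricting to the fibers over $S$, where $\mls N$ becomes trivial, gives $i=0$ by \ref{field}. Then $\mls N$ is trivial by \ref{functions} and \ref{facts}(d). So \eqref{map1} is injective.

For surjectivity, let $\mls L$ be a line bundle on $\M_S$. By \ref{functions} and \ref{facts}(d), it is enough to show that $l$ is locally constant and that $\mls L\otimes\lambda^{-l}$ is trivial locally on $\A^1_S$. These assertions are local on $S$ and stable under base change. We may therefore take $S=\Sp(R)$ with $2$ or $3$ invertible, and replace $R$ by a finitely generated subring, containing $1/2$ or $1/3$, over which $\mls L$ is defined. This subring still satisfies $(*)$. Now $l$ is locally constant by \ref{constant}, and after twisting $\mls L$ we may assume that $l=0$.

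Write $\epsilon(\mls L)=1+\delta$ with $\delta\in R[j]$. As $\mls L$ is trivial on every fiber over $S$, the coefficients of $\delta$ lie in every prime ideal of $R$. So they are nilpotent, and so is $\delta$. The relation $\epsilon(\mls L)^2=1$ says that $\delta^2=-2\delta$, whence
\[
(-2)^m\delta=\delta^{m+1}=0\qquad\text{for }m\gg0 .
\]
By $(*)$ we get $\delta=0$. Thus $\epsilon(\mls L)=1$, and \ref{descend} completes the proof. \qed
\end{pg}

\begin{rem}\label{sharp}
Suppose that $S=\Sp(R)$ does not satisfy $(*)$. Then \eqref{map1} is not surjective; for $\mathbb F_2$-algebras this is noted in \cite[6.4]{FO}. Indeed, taking a power of a suitable nilpotent element, we find $a\neq0$ in $R$ with $a^2=2a=0$. A substitution replaces $\Delta$ by $u^{-12}\Delta$ and, modulo $2$, replaces $a_1$ by $u^{-1}a_1$. If it is followed by a second substitution, the composite has $s$-coordinate $s+us'$. It follows that
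\[
1+a\,s\,a_1^{11}/\Delta
\]
is a cocycle for the action of $G$ on the locus $\Delta\neq0$ of $W_R$, and so defines a line bundle $\mls L$ on $\M_R$. The automorphism $-1$ has $s=-a_1$, and $j\equiv a_1^{12}/\Delta$ modulo $2$, so $\epsilon(\mls L)=1+aj$. On the image of \eqref{map1}, however, $\epsilon=(-1)^i$ is independent of $j$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Del} P. Deligne, \emph{Courbes elliptiques: formulaire d'apr\`es J. Tate}, Modular functions of one variable IV, Lecture Notes in Math. 476, Springer, 1975, 53--73.

\bibitem{FV} R. Fringuelli and F. Viviani, \emph{On the Picard group scheme of the moduli stack of stable pointed curves}, arXiv:2005.06920.

\bibitem{FO} W. Fulton and M. Olsson, \emph{The Picard group of $\mls M_{1,1}$}, Algebra Number Theory \textbf{4} (2010), no.~1. Numbered references are to arXiv:0704.2214.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

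\bibitem{Lopez} R. Lopez, \emph{Picard groups of stacky curves}, arXiv:2306.08227.

\bibitem{Mathew} A. Mathew, \emph{The homology of $\mathrm{tmf}$}, arXiv:1305.6100.

\bibitem{Mats} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Meier} L. Meier, \emph{(Topological) modular forms with level structures: decompositions and duality}, arXiv:1609.09264.

\bibitem{Mumford} D. Mumford, \emph{Picard groups of moduli problems}, Arithmetical Algebraic Geometry (Purdue, 1963), Harper \& Row, 1965, 33--81.

\bibitem{GIT} D. Mumford, J. Fogarty, and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{Olsson} M. Olsson, \emph{Algebraic spaces and stacks}, Amer. Math. Soc. Colloq. Publ. 62, 2016.

\bibitem{Shin} M. Shin, \emph{The Brauer group of $\mls M_{1,1}$ over algebraically closed fields of characteristic $2$}, arXiv:1705.01657.

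\bibitem{Silv} J. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Math. 106, Springer, 1986.

\end{thebibliography}

\end{document}
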